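# The classification of continuous cluster theories of type A

Claude

*Autonomous unpublished manuscript*

## 1. Results

Let $Q=A_{\mathbb R,S}$ be a continuous quiver of type $A$, with set of sinks and sources $S$. A *cluster* is a maximal $\mathbf E$-compatible set of indecomposables, and a *mutation* exchanges one element of a cluster. The *cluster theory* $\mathscr T(Q)$ is the groupoid of clusters generated by mutations [IRT]. The *exchange graph* $G(Q)$ has the clusters as vertices and the mutations as edges.

Following Rock [R], a *weak equivalence* $\mathscr T(Q)\to\mathscr T(Q')$ is an isomorphism of categories $F$ that sends mutations to mutations, together with natural injections $\eta_T:T\to F(T)$. It is an *isomorphism of cluster theories* if the $\eta_T$ are bijections.

Define the *type* $\tau(Q)$ to be $|S|$ if $S$ is finite, $\mathbb N$ if $S$ is unbounded on exactly one side, and $\mathbb Z$ if $S$ is unbounded on both sides. Order the types by
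$$0<1<2<\cdots<\mathbb N<\mathbb Z .$$

**Previous results.** Rock proved that quivers of equal type have isomorphic cluster theories [R, Theorem B]. In [R, §2.3] Rock gives an argument separating type $0$ from the others, which we do not use, and leaves open whether the positive finite types form one class, two, or infinitely many. Two questions are posed there:

- Is there a weak equivalence, in either direction, between type $0$ and a positive even type?
- Is there one, in either direction, between an odd type $n$ and type $n+1$?

Derived categories do not distinguish the finite types [IRT, Theorem A]. Later work constructs embeddings of cluster theories [R2] and classifies families of maximal rigid subcategories for the straight orientation [LLZ]. I know of no progress on these questions. A finite analogue is the reconstruction of a quiver from its poset of tilting modules [HU].

**New results.** We prove the converse of Rock's Theorem B, which completes the classification.

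**Theorem 1.** *The following are equivalent.*

1. $\tau(Q)=\tau(Q')$.
2. *There are mutually inverse isomorphisms between $\mathscr T(Q)$ and $\mathscr T(Q')$.*
3. *There are weak equivalences in both directions.*
4. *$G(Q)$ and $G(Q')$ are isomorphic as abstract graphs.*

Rock's definition does not require $F^{-1}$ to preserve mutations, so maps in one direction need a further argument.

**Theorem 2.** *If there is a weak equivalence $\mathscr T(Q)\to\mathscr T(Q')$, then $\tau(Q)=\tau(Q')$, except possibly when $\tau(Q)=\mathbb N$ and $\tau(Q')=\mathbb Z$.*

Thus both questions have negative answers, and one derived equivalence class contains infinitely many cluster theories. I have not excluded the exceptional one-way map. By Theorem 1, it could not be bijective on mutations.

We also extend [R, Theorem D]. That theorem treats the straight orientation, and [R] anticipates an extension to finite $S$.

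**Theorem 3.** *For every $Q$, three continuous mutations take the cluster of projectives to the cluster of injectives.*

Theorems 1 and 2 follow from two statements about connected components. A *spanning* subgraph is one containing all vertices.

**Proposition A.** *Each $G(Q)$ has a component $K$ with the following property. If $K$ is isomorphic to a spanning subgraph of a component of $G(Q')$, then $\tau(Q)\le\tau(Q')$.*

**Proposition B.** *For each integer $m\ge1$ there is a finite graph $Y_m$ such that:*

(i) *if $\tau(Q)\ge m$, then $G(Q)$ has a component isomorphic to $Y_m$;*

(ii) *if a component of $G(Q)$ is isomorphic to a spanning subgraph of $Y_m$, then $\tau(Q)\ge m$.*

*Proof of Theorems 1 and 2.* A weak equivalence maps each component of $G(Q)$ bijectively onto a component of $G(Q')$ and preserves edges. Every component of $G(Q')$ arises this way. Proposition A gives $\tau(Q)\le\tau(Q')$. If $\tau(Q)=n$ is finite, Proposition B with $m=n+1$ excludes $\tau(Q')>n$. This proves Theorem 2.

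Proposition A, applied in both directions, shows that (3) and (4) each imply (1). If (1) holds, a homeomorphism of $\mathbb R$ matches the two sets of sinks and sources. It preserves the compatibility rule (1) below, which gives Rock's implication (1)⇒(2). Clearly (2) implies (3) and (4). ∎

## 2. Chords and mutations

The indecomposables are the interval modules, where the interval must be bounded on any side on which $S$ is unbounded. We use two results of [IRT], numbered as quoted in [R].

- Two indecomposables are incompatible exactly when there is a non-split extension between them in some direction (Proposition 4.2.4).
- If $T$ is a cluster and $X\in T$, there is at most one $X'\notin T$ compatible with $T\setminus\{X\}$. Exchanging $X$ for $X'$ gives a cluster (Theorem 4.3.8).

### The model

The following model is a variant of Rock's, and a continuous version of the signed polygons in [P].

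The *cuts* are the symbols $x^-<x^+$, just before and just after $x\in\mathbb R$. We include the cut $-\infty$ if $S$ is bounded below, and $+\infty$ if $S$ is bounded above. Indecomposables correspond to pairs of cuts $(a,b)$ with $a<b$.

Each component $(s,s')$ of $\mathbb R\setminus S$ gives a *segment*, consisting of the finite cuts from $s^+$ to $s'^-$. Give these cuts a sign $\sigma$ recording the direction of the arrows, so that consecutive segments have opposite signs. Give each of $\pm\infty$ the sign opposite to that of its adjacent segment.

For $a\le c$, the modules $(a,b)$ and $(c,d)$ are incompatible exactly when
$$a<c\le b<d,\ \ \sigma(c)=\sigma(b),\qquad\text{or}\qquad a<c<d<b,\ \ \sigma(c)\ne\sigma(d).\tag{1}$$
To see this, divide the convex hull of the supports at $a,b,c,d$ and at the finitely many cuts $s^\pm$, $s\in S$, inside it. On each piece the structure maps of both modules, and hence of any extension, are invertible. Extensions can therefore be computed over the finite type $A$ quiver whose vertices are the pieces. For that quiver, (1) is the standard rule.

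Replace each cut $c$ by two consecutive *points* $c_L<c_R$, an L-point and an R-point. Put the negative points on the lower half of a circle and the positive points on the upper half, each in order from left to right. Only the resulting cyclic order matters. Two chords *cross* if their four ends are distinct and alternate.

An *arc* is a chord $(a,b)=a_Lb_R$ with $a<b$. The only other chords from an L-point to a later R-point are the chords $c_Lc_R$, which cross nothing. Reflection of $\mathbb R$ reverses the order and interchanges L and R.

Call a set of at least two chords *connected* if its crossing graph is connected. We use two elementary facts.

**(C1)** For points $p_1<p_2<p_3<p_4$, exactly one pairing crosses. It is $\{p_1p_3,p_2p_4\}$ if $p_2,p_3$ lie in the same half, and $\{p_1p_4,p_2p_3\}$ otherwise. By (1), incompatibility of arcs is therefore crossing. When two arcs cross, both L-ends precede both R-ends.

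**(C2)** If a chord crosses no member of a connected set $C$, then all ends of $C$ lie in one of the two closed cyclic intervals it bounds. Hence it crosses no chord joining two ends of $C$.

A *site* is a pair $v=\{v^-,v^+\}$ of cuts that are consecutive among the cuts of their sign. There is a site $\{x^-,x^+\}$ for each $x\notin S$. For each segment $D$, the cuts immediately before and after $D$ form a site $z_D$. These sites partition the cuts, and the sites of each half are ordered like an interval of $\mathbb R$. In particular, a nonempty set of cuts bounded above within one half has a supremum in that half.

### Two lemmas

An arc *occurs* in a component if it belongs to one of its clusters.

**Lemma 1.** *Let $T$ be a cluster with component $K$. An arc occurs in $K$ if and only if it crosses only finitely many arcs of $T$. Every finite compatible set of occurring arcs lies in a cluster of $K$. Any $T,T'\in K$ are joined by a path of clusters containing $T\cap T'$.*

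*Proof.* Clusters of $K$ differ in finitely many arcs. So it suffices to prove the following: if $C\subseteq T$ is cofinite, $B$ is finite, and $B\cup C$ is compatible, then mutations retaining $C$ take $T$ to a cluster containing $B$.

Let $W$ be the finite set of arcs that are compatible with $C$ and whose ends are among those of $B\cup(T\setminus C)$. Represent each arc by the indicator function of its interval. If $(a,b),(c,d)\in W$ cross, then
$$1_{(a,b)}+1_{(c,d)}=1_{(a,d)}+1_{(c,b)}.$$
By (C1) and (C2), each term on the right is zero or belongs to $W$. If the ends are placed on a Euclidean circle, this replacement decreases total chord length. So every nonnegative integer combination of $W$ equals one with compatible support.

This expression is unique. Compatible arcs cannot both start and end at one cut, so the jumps of the function determine how many arcs start or end there. Reading from left to right, the arcs in progress are ordered from bottom to top. An arc starting or ending in the lower half must be lowest, and one starting or ending in the upper half must be highest. This determines all the arcs.

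By rationality, existence and uniqueness also hold for nonnegative real coefficients. Thus compatible sets are linearly independent, and the compatible subsets of $W$ triangulate the convex cone spanned by $W$ (compare [P]). Any two maximal ones are therefore connected by single exchanges. The set $T\cap W$ is maximal, and every maximal set contains $C\cap W$. Connect $T\cap W$ to a maximal set containing $B$, and adjoin $C$ throughout. ∎

The use of squares and pentagons below is familiar from rigidity theorems for flip graphs [AKP].

**Lemma 2.** *Let $F$ be an injective graph homomorphism between components of exchange graphs. If two directed edges of a cycle of length 4 or 5 remove the same arc, then so do their images.*

*Proof.* In a path $T,T',T''$ with $T''\ne T$, the second mutation cannot remove the arc just inserted, by uniqueness. It therefore cannot reinsert the arc just removed. So $|T\setminus T''|=2$ and $T'\supset T\cap T''$.

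For a cycle $T_0,\dots,T_{k-1}$ put $C=T_0\cap T_2$. If $k=4$, all $T_i$ contain $C$. If $k=5$, then $|T_0\setminus T_3|=2$. Were $T_2\to T_3$ to remove an arc of $C$, it would have to insert an arc of $T_0\setminus T_2$. That arc crosses a retained arc of $T_2\setminus T_0$, which is impossible. So $T_3\supset C$, and symmetrically $T_4\supset C$.

Every such cycle thus has the form $T_i=C\sqcup\{X_i,X_{i+1}\}$ with distinct $X_i$. The directed edges removing $X_i$ are $T_i\to T_{i+1}$ and $T_{i-1}\to T_{i-2}$. The same description applies to the image cycle. ∎

## 3. Proof of Proposition A

We may assume $S\neq\emptyset$.

### Step 1. The component

Choose reals $\cdots<x_i<y_i<x_{i+1}<\cdots$, indexed by an interval $I\subseteq\mathbb Z$, by taking three pairs $x_i,y_i$ in each component of $\mathbb R\setminus S$. If $I$ has a least element, call it $1$ and also choose $y_0<x_1$. Form a possibly infinite polygon $P$ with the following cyclically ordered vertices.

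- Each chosen real $t$ is an *ordinary* vertex, consisting of the two neighbouring points $t^-_R,t^+_L$.
- The point $e_-=(y_0^-)_L$ is an ordinary vertex if $I$ has a least element. So is $e_+=(y_h^+)_R$ if $I$ has a greatest element $h$.
- The points $u_i=(x_i^-)_L$ and $w_i=(x_i^+)_R$ are *special* vertices.

The neighbours of $w_i$ are $x_i$ and $y_i$. The neighbours of $u_i$ are $x_i$ and $y_i^*$, where $y_i^*$ is the last $y_j<u_i$ in the same half, or $e_-$ if there is none.

Let $A$ be the set of arcs joining non-neighbouring vertices. Two of these cross exactly when they cross as diagonals of $P$. Call two vertices *linked* if they are neighbours or are joined by an arc of $A$. A *clique* is a set of pairwise linked vertices. The definitions give:

**(L1)** Any two ordinary vertices are linked. Two special vertices are linked exactly when they are $u_i,w_j$ with $i\le j$.

**(L2)** The neighbours of a special vertex $v$ are ordinary, and adding them to a clique containing $v$ gives a clique.

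For special $v$, let $E_v\in A$ join the neighbours of $v$. The diagonals crossing $E_v$ are exactly those ending at $v$.

Choose a triangulation $\Delta_0\subset A$ of $P$ containing all $E_v$, all $y_i^*y_i$, and each $y_iy_{i+1}$ whose ends lie in different halves. The last family cuts $P$ into finite polygons, so each diagonal crosses only finitely many members of $\Delta_0$.

Every point outside the vertices lies in a gap between two neighbouring vertices. In each gap choose an infinite sequence of *wall arcs*, as follows.

- Between $w_i$ and $y_i$, take $(t^+,y_i^-)$ with $t\downarrow x_i$.
- Between $y_i^*$ and $u_i$, join the L-point of $y_i^*$ to $t^-_R$, with $t\uparrow x_i$.
- Between $e_+$ and the last $y_j$ of the opposite half, take $(y_j^+,t^+)$ with $t\downarrow y_h$.

A chord from inside a gap to outside its closure crosses infinitely many wall arcs. Extend $\Delta_0$ and the wall arcs to a cluster $T_0$, and let $K$ be its component.

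By Lemma 1, an arc occurring in $K$ either belongs to $A$ or crosses no arc of $A$, and every arc of $A$ occurs. The clusters of $K$ therefore have the form $\Delta\sqcup C$, where $\Delta\subset A$ and $C$ mutate independently. Each $\Delta$ is a triangulation of $P$, and its mutations are flips.

Consequently two crossing arcs of $A$ are exchanged by some edge of $K$ exactly when their four vertices form a clique. Call them an *exchange pair*. Likewise, the triangulations of any five-element clique give a 5-cycle in $K$.

Every arc of $\Delta_0$ is mutable. Indeed, its quadrilateral either has only ordinary vertices or lies in a clique $\{y_i^*,u_i,x_i,w_i,y_i\}$.

### Step 2. A map on arcs

Let $F:K\to K'$ be a bijective graph homomorphism onto a component of $G(Q')$. Each $X\in A$ is removed by some directed edge of $K$, since it is either mutable in $T_0$ or absent from $T_0$. Let $f(X)$ be the arc removed by the image of this edge. We show that $f(X)$ does not depend on the edge.

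Suppose first that two edges flip $X$ in the same quadrilateral. By Lemma 1, their initial clusters are joined by a path retaining $X$ and the sides of that quadrilateral. Flipping $X$ along the path gives a ladder of 4-cycles, and Lemma 2 applies. Lemma 2 also shows that two quadrilaterals with diagonal $X$ in a common five-element clique give the same value.

Now let $p$ be a vertex of the quadrilateral that is not on $X$. If $p$ is special and $X\ne E_p$, then (L2) lets us replace $p$ by a neighbour on the same side of $X$. So we may assume that each such $p$ is ordinary or is the only vertex on its side of $X$. The union of two quadrilaterals of this kind is a clique, and we can pass between them by changing one vertex at a time. Hence $f$ is well defined.

Since $F$ is injective and all arcs of $\Delta_0$ are mutable, $f$ embeds $\Delta_0$ in $F(\Delta_0\sqcup C)$. Induction on flips shows that $f$ is injective on every $\Delta$ and that
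$$F(\Delta\sqcup C)=f(\Delta)\sqcup C',$$
where $C'$ depends only on $C$. This gives:

**(F1)** The map $f$ sends compatible pairs to compatible pairs, and exchange pairs to crossing pairs.

**(F2)** Every arc occurring in $K'$ belongs to $f(A)$ or crosses no arc of $f(A)$.

### Step 3. Locating the special vertices

Let $A_0$ be the set of diagonals of the polygon of ordinary vertices. Its crossing pairs are exchange pairs, so $f(A_0)$ is connected. By (L2), every arc of $A$ ending at a special vertex $v$ forms an exchange pair with $E_v$.

Put $H_{u_i}=u_iy_i$ and $H_{w_i}=y_i^*w_i$. Each forms an exchange pair with an arc $x_iz\in A_0$. In the first case take any ordinary $z>y_i$. In the second take any ordinary $z<x_i$ other than $y_i^*$. It follows that each set $f(A_0\cup\{H_v,E_v\})$ is connected, and that $f(A)$ is connected.

By (F1) and (C2), exactly one of the open cyclic intervals bounded by $f(E_v)$ contains no end of $f(A_0)$. Call it $\Phi(v)$.

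For $v'\ne v$, the chord $f(E_v)$ crosses no member of $f(A_0\cup\{H_{v'},E_{v'}\})$. Thus $f(E_v)\ne f(E_{v'})$, and $\Phi(v)$ contains no end of $f(E_{v'})$. The same holds with $v,v'$ interchanged, so the intervals $\Phi(v)$ are pairwise disjoint.

If special vertices $v,v'$ are linked, then $f(vv')$ crosses $f(E_v)$ and $f(E_{v'})$. It therefore joins $\Phi(v)$ to $\Phi(v')$. There is also a converse.

**(F3)** *Let $a\in\Phi(v)$ be an L-end and $b\in\Phi(v')$ an R-end of arcs in $f(A)$, where $v\ne v'$. If $a<b$, then $v,v'$ are linked.*

Indeed, $ab$ crosses $f(E_v)$ and $f(E_{v'})$, so it is an arc. Its ends belong to a finite connected subset of $f(A)$. By (C2) it crosses only finitely many arcs of $F(T_0)$, so it occurs in $K'$. By (F2), $ab=f(Z)$ for some $Z\in A$. By (F1), $Z$ crosses $E_v$ and $E_{v'}$, so $Z=vv'$.

### Step 4. Recovering order and signs

Write $f(u_iw_i)=a_ib_i$, with L-end $a_i$ and R-end $b_i$. Call $i$ *direct* if $a_i\in\Phi(u_i)$, and *reversed* if $a_i\in\Phi(w_i)$.

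Let $i<j$. At least one of $a_i<b_j$ and $a_j<b_i$ holds. By (F3) and (L1), the first forces both indices to be direct, and the second forces both to be reversed. After reflecting $Q'$ if necessary, all indices are direct. Then $a_i<b_i<a_j$ whenever $i<j$.

Take $i<j\le k<l$. By (C1), exactly one of the pairs
$$\{u_iw_k,\ u_jw_l\},\qquad \{u_iw_l,\ u_jw_k\}$$
is noncrossing. Its image under $f$ is noncrossing. Since the four intervals $\Phi$ are disjoint, the corresponding pairing of $a_i,a_j$ with $b_k,b_l$ is also noncrossing. By (C1) again, $a_j,b_k$ lie in the same half exactly when $u_j,w_k$ do. In particular, $a_j,b_j$ lie in the same half.

Now let $j$ run through the middle indices of the segments of $Q$. The points $a_j$ increase and alternate between the halves. None lies at $\pm\infty$, because $a_{j-1}<a_j<a_{j+1}$. This gives an order embedding of the segments of $Q$ into those of $Q'$. Hence $\tau(Q)\le\tau(Q')$. ∎

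## 4. Proof of Proposition B

### 4.1 Young diagrams

For a Young diagram $\lambda$, let $Y(\lambda)$ be the graph of its subdiagrams, two being adjacent when they differ by one cell.

For a finite set of points $P$, let $\Gamma(P)$ be the graph of maximal compatible sets of arcs with ends in $P$, with single exchanges as edges. Reading $P$ in increasing order gives a word in L and R.

Suppose this word begins with LL and ends with RR. Delete its first and last letters, and read L as an east step and R as a north step. Let $\lambda(P)$ be the diagram between this path and the north-west corner of its bounding rectangle. The diagram determines the word, and reflection transposes it.

**Lemma 3.** *If, in addition, the L-points of $P$ precede its R-points within each half, then $\Gamma(P)\cong Y(\lambda(P))$.*

*Proof.* It cannot happen both that an upper R precedes a lower L and that a lower R precedes an upper L. After interchanging the halves if necessary, the upper L-points precede all R-points, and the lower R-points follow all L-points.

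The cyclic order is then $p_0,\dots,p_a,q_b,\dots,q_0$. Here the $p_s$ list the upper L-points decreasingly and then the lower ones increasingly. The $q_t$ list the upper R-points increasingly and then the lower ones decreasingly.

The pairs $(s,t)$ with $p_s<q_t$ are the lattice points of the rectangle weakly north-west of the path above. Two chords $p_sq_t$ and $p_{s'}q_{t'}$ cross exactly when $(s-s')(t-t')<0$. Only $p_0q_0$ and $p_aq_b$ can fail to be arcs, and these cross none of the others. So maximal compatible sets correspond to lattice paths from $(0,0)$ to $(a,b)$ in this region, and exchanges correspond to changing one cell. ∎

Define
$$\omega_{2k+1}=\mathrm L(\mathrm L^4\mathrm R^4)^{k+1}\mathrm R\quad(k\ge0),\qquad \omega_{2k}=\mathrm L(\mathrm L^4\mathrm R^4)^k\mathrm L^4\mathrm R^2\quad(k\ge1).$$
Let $\nu_m$ be the diagram of $\omega_m$, and put $Y_m=Y(\nu_m)$.

**Lemma 4.** *If there is a bijective graph homomorphism $F:Y(\lambda)\to Y_m$, then $\lambda$ is $\nu_m$ or its transpose.*

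*Proof.* We first exclude paths by the usual parity argument. View the vertices of $Y_m$ as lattice paths, and group their steps in consecutive pairs. Reverse the first pair consisting of two different steps, if there is one. This stays in the region, because the boundary path has east steps only at even heights. It is an involution that changes the parity of the number of cells.

The unmatched diagrams have all rows of even length. There are at least two: the boundary path, and the path obtained from it by changing its first EENN to NNEE. So the colour classes of the bipartite graph $Y_m$ differ in size by at least two, and $Y_m$ has no spanning path. Hence $\lambda$ has $r\ge2$ rows and $c\ge2$ columns.

Write $\nu=\nu_m$. The vertices of degree one in $Y(\lambda)$ are $\emptyset$ and, if $\lambda$ is a rectangle, $\lambda$ itself. In the latter case an automorphism interchanges them. So we may assume $F(\emptyset)=\emptyset$. After transposing $\nu$ if necessary, $F$ fixes all diagrams with at most two cells.

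In both graphs, opposite edges of a 4-cycle toggle the same cell, and adjacent edges toggle cells in different rows and columns. The edges toggling a given cell $z\in\lambda$ are connected through 4-cycles, so their images toggle a single cell $\phi(z)$. Thus $F(\mu)$ is obtained from $\emptyset$ by toggling $\phi(z)$ for each $z\in\mu$. Order the cells coordinatewise. Any two incomparable cells appear in a common 4-cycle, so:

(†) If $z,z'$ are incomparable, then $\phi(z),\phi(z')$ lie in different rows and different columns.

Suppose $\phi$ fixes all cells smaller than $z=(i,j)$. These cells form a diagram which $F$ fixes, along with its subdiagrams. So $\phi(z)$ can be added to this diagram, and
$$\phi(z)\in\{z,\ (1,j+1),\ (i+1,1)\}.$$
For $i=1$ and $j\ge3$, only $z$ and $(2,1)$ can be added, and (†) excludes $(2,1)$. Hence $\phi$ fixes the first row, and likewise the first column.

For $i,j\ge2$, (†) now excludes $(1,j+1)$ if $j<c$, and $(i+1,1)$ if $i<r$. By induction, $\phi$ fixes every cell with $i<r$ and $j<c$. If $\nu$ contains neither $(1,c+1)$ nor $(r+1,1)$, the induction covers all cells, and $\lambda=\nu$.

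Otherwise, by symmetry, some $F(\mu)$ is the single row of length $c+1$. By (†), a cell outside the first column that is mapped into that column lies in row $r$. Similarly, a cell outside the first row that is mapped into that row lies in column $c$.

The diagram $\mu$ has at least two rows, and the last cell of its first column must be toggled a second time. Hence $\mu$ has $r$ rows and contains a cell $z=(r,j)$ with $j\ge2$ and $\phi(z)=(r,1)$. Take $j$ minimal.

If $j<c$, the image of the $r\times j$ rectangle has first row of length $j$ and omits $(r,1)$. It is therefore a subdiagram of the $(r-1)\times j$ rectangle. All such subdiagrams are fixed, contradicting injectivity.

If $j=c$, then $\mu$ is the $r\times c$ rectangle. The diagram $F(\mu\setminus\{z\})$ consists of one row and the cell $(r,1)$, so $r=2$. But then $z$ is the only cell that could be mapped to $(1,c+1)$, a contradiction. ∎

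### 4.2 Proof of B(ii)

Let $K$ be such a component. It is finite and bipartite, and has a vertex of degree one.

Let $A$ be the finite set of arcs belonging to some but not all clusters of $K$. An occurring arc lies in $A$ exactly when it crosses another occurring arc. The set $A$ is connected. Otherwise $K$ would be a Cartesian product of two nontrivial connected graphs, which has no vertex of degree one.

Let $P$ be the set of ends of $A$, and fix $T\in K$. By (C2):

(‡) Any occurring arc that crosses a chord with ends in $P$ belongs to $A$. In particular, such a chord crosses only finitely many arcs of $T$.

Lemma 1 now identifies $K$ with $\Gamma(P)$. By (C1), the word of $P$ begins with LL and ends with RR.

**Claim 1.** *Within each half, the L-points of $P$ precede its R-points.*

Otherwise choose an R-point $r$ and an L-point $l>r$ that are consecutive in one half of $P$. Together with the first two and last two points of $P$, they form a hexagon $u',u,r,l,w,w'$. Its sides $u'u$, $rl$ and $ww'$ join neighbours in $P$. Its diagonals that are arcs are
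$$u'r,\quad u'w,\quad uw,\quad uw',\quad lw'.$$

Choose a cluster of $K$ containing $u'r$, $u'w$ and all sides of the hexagon that are arcs. By (‡), no further arc of this cluster crosses any of the five diagonals. Their five compatible pairs therefore give a 5-cycle in the bipartite graph $K$. This proves the claim.

**Claim 2.** *Six consecutive points of $P$ spelling LLLRRR cannot lie in one half.*

Suppose they do, and let their cuts be $p''<p'<p\le q<q'<q''$.

First suppose $p=q$. By reflection we may assume $p=v^+$ for a site $v$, so that $p'\le v^-<p$. An arc crossing $Z=(p'',v^-)$ also crosses the chord $p''_Lp_L$, since it cannot join $p_L$ to an earlier point. By (‡) and Lemma 1, $Z$ occurs. It crosses the occurring arc $(p',q')$, so $Z\in A$. But its end $v^-_R$ lies strictly between $p'_L$ and $p_L$, a contradiction.

Now suppose $p<q$. The arc $(p,q)$ joins neighbours in $P$. By (‡) it crosses no occurring arc, so it belongs to $T$. Let $W$ consist of the other arcs of $T$ with both ends in the interval $[p_L,q_R]$ of this half. Within this half put
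$$c=\sup\bigl(\{p\}\cup\{d:(p,d)\in W\}\bigr).$$

No $(a,b)\in W$ has $a<c<b$. For $a=p$ this follows from the definition of $c$. For $a>p$, such an arc would cross some $(p,d)\in W$ with $a<d\le c$.

If $c<q$ and no arc of $W$ starts at $c$, put $Z=(p',c)$. Otherwise put $Z=(c,q')$. In the second case $c>p$, and no arc of $W$ ends at $c$. Indeed, if $c<q$, such an arc would cross an arc starting at $c$. If $c=q$, it would cross some $(p,d)\in W$.

In either case $Z$ crosses $(p,q)$ and no arc of $W$. Consider the triangle formed by $p_L$, $q_R$ and the end of $Z$ that lies in $P$. Every other arc of $T$ crossing $Z$ crosses a side of this triangle. By (‡) there are only finitely many, so $Z$ occurs. This is impossible because $Z$ crosses $(p,q)$, and the claim follows.

By Claim 1 and Lemmas 3 and 4, the word of $P$ is $\omega_m$, after reflecting $Q$ if necessary. This word contains $m$ disjoint factors of the form RL or LLLRRR. None uses the first or last letter, so none involves $\pm\infty$. By the two claims, the sign changes within each factor. Therefore $|S|\ge m$. ∎

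### 4.3 Proof of B(i)

We realise $\omega_m$ and fill the rest of the circle with arcs that can never be mutated.

A *pocket* is an open cyclic interval $U$ of points, with ends $p$ and $q$, having one of the following forms or its reflection. In both forms, the *base* $p$ is an L-point of a site $v$.

1. $U$ consists of the points between $p$ and $q=z^-_L$ in the half of $v$, where $z$ is a later site of that half.
2. $U$ consists of the points after $p$ in the half of $v$ and the points after $q=z^+_R$ in the other half. Here $z$ is a site of the other half with $z^+>v^+$.

**Lemma 5.** *For every pocket $U$ there is a compatible set $W$ of arcs with ends in $U\cup\{p,q\}$ such that every arc with an end in $U$ belongs to $W$ or crosses infinitely many arcs of $W$.*

*Proof.* Let $H$ be the set of sites entirely contained in $U$. It has no least element in either half. Choose $\Sigma\subset H$ so that, in each half, the intervals $(t,t']$ between consecutive members of $\Sigma$ partition $H$.

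The *fan* of $U$ consists of the arcs $p\,t^+_R$ with $t\in\Sigma$. Their ends accumulate at both $v$ and $q$. The points between consecutive fan ends $t^+_R<t'^+_R$ in one half form a reflected pocket of form 1, with base $t'^+_R$.

Repeat the construction in these pockets, and continue indefinitely. Identify the sites of each half with a real interval, and arrange that pockets of depth $n\ge1$ have length at most $1/n$. Let $W$ consist of all the fans, all arcs $(t^-,t^+)$ with $t\in H$, and $(v^-,v^+)$ if $p=v^-_L$. These arcs are pairwise noncrossing.

Let $Z$ have an end in $U$ and cross only finitely many arcs of $W$. Whenever a pocket contains one end of $Z$, its closure contains both, since otherwise $Z$ would cross infinitely many arcs of its fan. If this happens at arbitrarily large depth, both ends lie in one site of $H$, so $Z\in W$.

Otherwise take a deepest pocket containing an end of $Z$. Up to reflection, use the notation $p,q,v$ for this pocket. Each end of $Z$ is $q$, a fan end, or a point of $v$ that is at least $p$. The L-end is not $q$, because $q$ is the greatest of these points in form 1 and is an R-point in form 2. So the L-end lies in $v$.

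If the R-end also lies in $v$, or if the L-end is $p$, then $Z\in W$. In the remaining case $Z$ joins $v^+_L\ne p$ to a point outside $v$. It then crosses the infinitely many fan arcs whose ends approach $v$, a contradiction. ∎

Suppose $\tau(Q)\ge m$. Choose consecutive segments $D_0,\dots,D_m$. We may assume $D_0$ is in the lower half. Realise the first $m+1$ runs of equal letters in $\omega_m$, one in each segment. Use points $x^-_L$ in lower segments and $x^+_R$ in upper segments, always with $x\notin S$.

If $m$ is odd, this gives a set $P$ with word $\omega_m$. Put $P'=P$.

If $m$ is even, let $x$ be the last real chosen. Add the points $x^-_R$ and $(z_{D_m}^+)_R$ to obtain a set $P$ with word $\omega_m$, and put $P'=P\cup\{x^+_L\}$. The only additional arc on $P'$ is $(x^+,z_{D_m}^+)$. It joins neighbours, so $\Gamma(P')\cong\Gamma(P)$.

In both cases every nonempty complementary interval of $P'$ is a pocket. Fill each pocket using Lemma 5. Adjoining any vertex of $\Gamma(P')$ gives a cluster, and its mutations are exactly the edges of $\Gamma(P')$ at that vertex. By Lemma 3, these clusters form a component isomorphic to $Y_m$. ∎

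## 5. Proof of Theorem 3

A *continuous mutation* [R, §3.1] is a bijection between clusters that replaces each moved arc by an arc crossing it. The replacements take place at distinct times in $[0,1]$. Performing those in any initial interval of times must give a cluster.

Compatible arcs have linearly independent indicator functions, by the proof of Lemma 1. So a compatible set is a cluster if its indicator functions span those of all arcs. This holds whenever the set, viewed as a graph on all cuts, is connected.

For a site $v$ put $N_v=(v^-,v^+)$. It crosses exactly the arcs with an end $v^-_R$ or $v^+_L$.

Let $P_x$ and $I_x$ be the projective and injective with supports $\{y\preceq x\}$ and $\{y\succeq x\}$. They have the form $(v^-,z^+)$ and $(z^-,v^+)$ for the same two sites $v,z$. For $x\notin S$ in a segment $D$, these sites are $\{x^-,x^+\}$ and $z_D$. For $x\in S$ between $D$ and $D'$, they are $z_D$ and $z_{D'}$. The relation
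$$1_{P_x}+1_{I_x}=1_{N_v}+1_{N_z}$$
and linear independence show that $P_x$ crosses $I_x$.

For an upward closed subset $U$ of $(\mathbb R,\preceq)$, put
$$T_U=\{N_v: v\text{ a site}\}\cup\{I_x:x\in U\}\cup\{P_x:x\notin U\}.$$
For $x\in U$ and $y\notin U$, the supports of $I_x$ and $P_y$ are disjoint closed sets, so these arcs do not cross. Thus $T_U$ is compatible. It connects all cuts, so it is a cluster.

Give the sources distinct times in $(0,\frac13)$ and the sinks distinct times in $(\frac23,1)$. Map the components of $\mathbb R\setminus S$ onto disjoint subintervals of $(\frac13,\frac23)$, with time increasing from source to sink. Replacing $P_x$ by $I_x$ at the time of $x$ is then a continuous mutation $T_\emptyset\to T_{\mathbb R}$.

Each non-projective $N_v$ has a resolution
$$0\to P'_v\to P_x\to N_v\to0,$$
where $x$ is the $\preceq$-greatest element of its support. By the list of projectives in [R, §1.1], the indecomposable projectives are the $P_x$, these kernels $P'_v$, and the projective $N_v$. Among the arcs $N_z$, the arc $P'_v$ crosses only $N_v$.

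Replacing any collection of the $N_v$ in $T_\emptyset$ by the corresponding $P'_v$ therefore preserves compatibility and the linear span. Any assignment of distinct times gives a continuous mutation from the projectives to $T_\emptyset$. Dually, there is one from $T_{\mathbb R}$ to the injectives. ∎
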